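\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\db}{\bar\partial}
\newcommand{\zb}{\bar z}
\newcommand{\ord}{{\rm O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ker}{{\rm Ker}\,}

\begin{document}
\begin{center}
{\LARGE \bf The Fate of the Landau Levels beyond Small Perturbations of Constant Sign}

\medskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Klopp and Raikov proved that a nontrivial potential of constant sign with $\|V\|_\infty<2b$ leaves no eigenvalue at the Landau levels of the 2D Schr\"odinger operator with constant magnetic field $b$. We show that the optimal condition is $\|V\|_\infty\le 2b$, $V\not\equiv 0,\pm2b$, and that the size and sign conditions are needed only on one isolated piece of the support. We then remove both conditions: one corner on the outer boundary of the support, at which the potential jumps, excludes every Landau level at every nonzero coupling. Generic decaying potentials have the same effect. For each decaying potential of constant sign the total multiplicity of all Landau levels is finite, but it can be arbitrarily large once the bound $2b$ is exceeded.
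\end{abstract}

{\bf AMS Mathematics Subject Classification:} 35J10, 81Q10, 35B60, 35C20

\smallskip

{\bf Keywords:} Landau Hamiltonians, absence of eigenvalues, corner singularities

\section{Introduction. Main results}

The subject of this article is the question whether a Landau level can remain an eigenvalue after an electric perturbation. Theorem \ref{th1} gives the optimal form of the known negative answer for small potentials of constant sign. Theorems \ref{th2} and \ref{th3} treat potentials of any size, and Theorem \ref{th4} provides the matching counterexamples.

For $b>0$, let
$$
H_0:=\Big(-i\frac{\partial}{\partial x}+\frac{by}{2}\Big)^2+\Big(-i\frac{\partial}{\partial y}-\frac{bx}{2}\Big)^2-b
$$
in $L^2(\R^2)$. Its spectrum is formed by the infinitely degenerate eigenvalues $2bq$, $q\in\N:=\{0,1,2,\ldots\}$ (see \cite{ahs}). For $V\in L^\infty(\R^2;\R)$ put
$$
d_q(V):=\dim\Ker(H_0+V-2bq).
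$$
Klopp and Raikov \cite[Theorem 1]{kr} proved that $d_q(\pm V)=0$ if $V\geq0$ is bounded below by a positive constant on some disk and $\|V\|_\infty<2b$. For $d_0(V)$ they need no bound on the norm.

We call {\em exterior region} for $V$ any connected open set on which $V=0$ a.e., and which contains a quadrant, i.e.\ a sector of opening $\pi/2$. If $V$ has compact support, the unbounded component of $\R^2\setminus{\rm supp}\,V$ is such a region.

\begin{theorem}\label{th1}
Let $V\in L^\infty(\R^2;\R)$. Let $D$ be either $\R^2$, or a bounded open set whose boundary lies in an exterior region for $V$. Assume that $V\geq0$ on $D$ or $V\le0$ on $D$, and that
\begin{equation}\label{hyp}
0<\|V\|_{L^\infty(D)}\le 2b .
\end{equation}
If $D=\R^2$, assume also that $V$ is not one of the constants $\pm2b$. Then $d_q(V)=0$ for all $q\in\N$.
\end{theorem}

For bounded $D$ there is no condition on the sign or the size of $V$ outside $D$. Thus an arbitrarily weak bump, placed far away from an arbitrary compactly supported potential, removes all eigenvalues from the Landau levels.

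Our main result needs no condition on the sign or the size at all. Consider two regular $C^\infty$ arcs which start at a point $x_0$ in different directions, and are smooth up to and including $x_0$. They cut a small disk centered at $x_0$ into two parts $\Omega_+$ and $\Omega_-$. We call $x_0$ an {\em exposed corner} of $V$ if, for some such pair of arcs,
\begin{itemize}
\item the union of the arcs is not a $C^\infty$ curve at $x_0$;
\item $\Omega_-$ is contained in an exterior region for $V$;
\item on $\Omega_+$, the potential $V$ coincides with a function which is $C^\infty$ near $x_0$ and does not vanish at $x_0$.
\end{itemize}
The angle of $\Omega_+$ can be any $\theta\in(0,2\pi)$. The value $\theta=\pi$ corresponds to a jump of the curvature or of one of its derivatives.

\begin{theorem}\label{th2}
If $V\in L^\infty(\R^2;\R)$ has an exposed corner, then $d_q(\lambda V)=0$ for all $q\in\N$ and all $\lambda\in\R\setminus\{0\}$.
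\end{theorem}

For example, let $\Omega$ be the interior of a piecewise $C^\infty$ Jordan curve without cusps. If $H_0+\lambda\one_\Omega$ has an eigenvalue at a Landau level for some $\lambda\neq0$, then $\partial\Omega$ is a $C^\infty$ curve. In particular, this never happens for a polygon.

\begin{theorem}\label{th3}
(i) Let $V\in L^\infty(\R^2;\R)$ be of constant sign, $V\not\equiv0$. If $V$ tends to zero at infinity, then $\sum_{q\in\N}d_q(V)<\infty$. If $V\in L^2(\R^2)$, then, with an absolute constant $C$,
\begin{equation}\label{sum}
\sum_{\lambda\in\R\setminus\{0\}}\ \sum_{q\in\N}\lambda^{-4}\,d_q(\lambda V)\le C\,b^{-2}\|V\|_{L^2(\R^2)}^4 .
\end{equation}
(ii) Let $X$ be the space of real continuous functions tending to zero at infinity, or the real Schwartz space, or the cone of non-negative functions in one of them. Then the $V\in X$ such that $d_q(\lambda V)=0$ for all $q\in\N$ and all $\lambda\in\R\setminus\{0\}$ form a dense $G_\delta$ subset of $X$.
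\end{theorem}

\noindent These three theorems are proved in Sections 2, 3 and 4 respectively.

The closest work subsequent to \cite{kr} is that of Behrndt, Holzmann, Lotoreichik and Raikov \cite{bhlr} on $\delta$-interactions. They note that the lower bound on a disk in \cite{kr} can be replaced by $V\not\equiv0$, and that $d_q(V)<\infty$ for each fixed $q$ if $V$ has constant sign and tends to zero. Theorem \ref{th3} (i) controls all levels together. For periodic potentials and rational flux, Klopp \cite{k} proved that eigenvalues are generically absent, while Danilov \cite{d} constructed nonconstant examples with an eigenvalue at any prescribed level $q\geq1$. The discrete eigenvalues near the Landau levels are studied, e.g., in \cite{rw,pr}.

Theorem \ref{th2} is modeled on the principle that corners always scatter, due to Bl\aa sten, P\"aiv\"arinta and Sylvester \cite{bps}, and extended to curvilinear corners in \cite{eh} and to weakly singular points in \cite{lhy}. In those works the solution coincides outside the support with an incident wave, which is analytic across the corner. Here the exterior solution may itself be singular at the corner. We expand it in powers and logarithms in the manner of Kondrat'ev \cite{ko}. Differentiating with respect to the logarithm, we obtain formal solutions of arbitrarily high order, and we show that these cannot exist.

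Neither the constant in \eqref{hyp} nor the presence of a corner in Theorem \ref{th2} can be dispensed with:

\begin{theorem}\label{th4}
(i) Let $\varepsilon>0$, and let $(n_q)_{q\in\N}$ be a finitely supported sequence in $\N$. Then there is a radial $V\in C_0^\infty(\R^2)$ such that $0\le V\le 2b+\varepsilon$ and $d_q(-V)\geq n_q$ for all $q$. If $n_0=0$, the same holds with $d_q(V)$ in place of $d_q(-V)$.

(ii) For every disk $\Omega$ and every $q\in\N$ there is $\lambda<0$ with $d_q(\lambda\one_\Omega)\geq1$.
\end{theorem}

\noindent The proof, given in Section 5, borrows from \cite[Theorem 2]{kr} the idea of tuning eigenvalues in different angular momentum sectors. We do not treat cusps, and we do not know whether a smooth non-analytic boundary can occur in the example following Theorem \ref{th2}.

\section{Proof of Theorem \ref{th1}}

Identify $\R^2$ with $\C$, write $\partial=\partial/\partial z$, $\db=\partial/\partial\zb$, and set
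$$
a:=\db+\frac z2,\quad a^*:=-\partial+\frac{\zb}2,\quad A:=a^*a,\quad W(z):=\frac1{2b}V\big(\sqrt{2/b}\,z\big).
$$
A dilation transforms $H_0+V-2bq$ into $2b(A+W-q)$. We work with $A$ and $W$, and keep the names of the dilated sets. Since $[a,a^*]=1$,
\begin{equation}\label{alg}
a^q(A-q)=a^*a^{q+1},\qquad (a^*)^qa^q=A(A-1)\cdots(A-q+1).
\end{equation}
The magnetic translations $u\mapsto e^{(z\bar\xi-\zb\xi)/2}u(z-\xi)$, $\xi\in\C$, commute with $a$ and $a^*$, and rotations commute with $A$. Let $\Pi_j$ be the orthogonal projection onto $\Ker(A-j)$, let $\Pi_{-1}:=0$, and put
$$
R_q:=\sum_{j\in\N,\ j\neq q}(j-q)^{-1}\Pi_j .
$$
Local solutions of $(A-q)u=0$ are real analytic, by ellipticity. We also use the strong unique continuation theorem \cite[Theorem 17.2.6]{h}: if $u\in H^2_{\rm loc}(\C)$ satisfies $|\Delta u|\le C(|u|+|\nabla u|)$ locally, and vanishes to infinite order at one point, then $u=0$. It applies to every $u\in\Ker(A+W-q)$.

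\begin{lemma}\label{l1}
Let $\cO$ be a connected open set containing a quadrant. If $u\in L^2(\C)$ and $(A-q)u=0$ in $\cO$, then $a^{q+1}u=0$ in $\cO$.
\end{lemma}

\begin{proof}
Put $G=a^{q+1}u$. By \eqref{alg}, $a^*G=0$ in $\cO$, i.e.\ $\Theta:=e^{-|z|^2/2}\,\overline G$ is holomorphic there. Take a closed quadrant, with vertex $z_0$, whose $1$-neighborhood lies in $\cO$. By interior elliptic estimates and magnetic translation invariance, $G$ is bounded on this quadrant. Hence $|\Theta(z)|\le Ce^{-|z-z_0|^2/4}$ on it. As a function of $s=(z-z_0)^2$, $\Theta$ is holomorphic in a half-plane, continuous up to the boundary, and bounded by $Ce^{-|s|/4}$. A nonzero bounded holomorphic function in a half-plane has a Poisson integrable logarithm on the boundary. So $\Theta=0$ in the quadrant, and therefore in $\cO$.
\end{proof}

\begin{lemma}\label{l2}
Let $W\in L^\infty(\C;\R)$, and let $D$ be $\C$ or a bounded open set with boundary in an exterior region $\cO$. Let $u\in\Ker(A+W-q)$ and $\eta:=\one_DWu$. Then
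\begin{equation}\label{id}
\int_DW|u|^2=-\langle\eta,R_q\eta\rangle .
\end{equation}
If $\eta=0$ and $W\not\equiv0$ on $D$, then $u=0$.
\end{lemma}

\begin{proof}
If $D=\C$, then $(A-q)u=-\eta$. Hence $\Pi_q\eta=0$ and $u=\Pi_qu-R_q\eta$, which gives \eqref{id}.

Let $D$ be bounded. We claim that $\langle\eta,\psi\rangle=0$ whenever
\begin{equation}\label{psi}
(A-q)\psi=0,\quad a^{q+1}\psi=0\quad\mbox{in }D.
\end{equation}
By Lemma \ref{l1}, the restriction $G$ of the distribution $a^{q+1}u$ to $D$ is supported in the compact set $\overline D\setminus\cO\subset D$, and so is $\eta$. By \eqref{alg}, we have $a^*G=-a^q\eta$ and $(a^*)^qa^q\psi=q!\,\psi$ in $D$. Thus
$$
q!\,\langle\eta,\psi\rangle=\langle a^q\eta,a^q\psi\rangle=-\langle G,a^{q+1}\psi\rangle=0,
$$
as claimed.

All elements of $\Ker(A-q)$ satisfy \eqref{psi}. Therefore $\Pi_q\eta=0$ and $(A-q)R_q\eta=\eta$. Now take $\psi=u+R_q\eta$. Then $(A-q)\psi=0$ in $D\cup\cO$, and Lemma \ref{l1} gives $a^{q+1}\psi=0$ in $\cO$. Each component of $D$ meets $\cO$, so \eqref{psi} holds by analyticity. The equality $\langle\eta,\psi\rangle=0$ is \eqref{id}.

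Finally, suppose that $\eta=0$. Then $u$ is real analytic in $D$ and vanishes where $W\neq0$, which is a set of positive measure. So $u$ vanishes on a component of $D$, and $u=0$ by unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $u$ and $\eta$ be as in Lemma \ref{l2}. On $D$, the function $W$ has constant sign and $|W|\le1$. Since $\|R_q\|\le1$, \eqref{id} yields
$$
\int_D|W||u|^2\le\|\eta\|\,\|R_q\eta\|\le\|\eta\|^2=\int_DW^2|u|^2\le\int_D|W||u|^2 ,
$$
and equality holds throughout. Suppose that $\eta\neq0$. Then $\|R_q\eta\|=\|\eta\|$, so $\eta=\Pi_{q-1}\eta+\Pi_{q+1}\eta$. Hence $\eta$ is real analytic, and is nonzero a.e.\ in $\C$. This is impossible for bounded $D$. For $D=\C$, the last equality then forces $|W|=1$ a.e., which has been excluded. Thus $\eta=0$, and $u=0$ by Lemma \ref{l2}.
\end{proof}

\section{Proof of Theorem \ref{th2}}

The hypothesis is invariant under $V\mapsto\lambda V$, so we take $\lambda=1$. After a magnetic translation and a rotation, the corner is at $0$, and for small $r=|z|$ the two arcs are $z=re^{i\phi_j(r)}$, $j=0,1$, where $\phi_j$ is smooth up to $r=0$, $\phi_0(0)=0$, and $\phi_1(0)=\theta\in(0,2\pi)$. In polar coordinates,
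$$
\Omega_+=\{\phi_0(r)<\phi<\phi_1(r)\},\qquad \Omega_-=\{\phi_1(r)<\phi<\phi_0(r)+2\pi\}.
$$
Let $w=\sum w_{ij}z^i\zb^j$ be the Taylor series at $0$ of $W|_{\Omega_+}$. By assumption, $w_0:=w_{00}\neq0$.

For $u\in\Ker(A+W-q)$, put $f=e^{|z|^2/2}u$. The equation and Lemma \ref{l1} become
\begin{equation}\label{feq}
\partial\db f=\zb\db f+(W-q)f,\qquad \db^{q+1}f=0\ \mbox{ in }\Omega_- .
\end{equation}
We show that $f$ has an asymptotic series at $0$ (Lemma \ref{l3}), and that this series is zero (Lemma \ref{l4}).

Set $\log z=\log r+i\phi$ and $\log\zb=\log r-i\phi$, with $\phi\in\R$. For $n\in\Z$, let $\cF_n$ be the span of the functions
$$
z^k\zb^l(\log z)^i(\log\zb)^j,\qquad k,l\in\Z,\quad k+l=n,\quad i,j\in\N .
$$
The map $\db:\cF_n\to\cF_{n-1}$ is onto, with kernel $z^n\C[\log z]$, and similarly for $\partial$. For $n\geq1$, the kernel of $\partial\db$ in $\cF_n$ is $z^n\C[\log z]+\zb^n\C[\log\zb]$. We consider formal series $F=\sum_{n\geq n_0}F_n$ with $F_n\in\cF_n$. The {\em order} of $F$ is the least $n$ with $F_n\neq0$, and $\ord_n$ stands for any series of order at least $n$. Let $M$ be the substitution $\phi\mapsto\phi+2\pi$.

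On the $j$-th arc we use the parameter $\zeta=\zb=re^{-i\phi_j(r)}$. Inverting this relation formally, we write $2i\phi_j(r)$ as a power series $\ell_j(\zeta)$, and put $T_j(\zeta)=\zeta e^{\ell_j(\zeta)}$. Then
$$
T_0=\zeta+\ord_2,\qquad T_1=\omega\zeta+\ord_2,\qquad\omega:=e^{2i\theta}.
$$
We have $T_0\neq T_1$. This is clear if $\theta\ne\pi$. If $\theta=\pi$, the arcs are graphs over the two real half-axes, whose Taylor series are determined by $T_0$ and $T_1$; these series differ since the union of the arcs is not $C^\infty$.

The {\em trace} $F|_j$ is the series in $\zeta^n(\log\zeta)^i$ obtained from $F$ by substituting
$$
\zb=\zeta,\quad\log\zb=\log\zeta,\quad z=T_j(\zeta),\quad\log z=\log\zeta+\ell_j(\zeta).
$$
Up to the change of parameter, it is the expansion of $F$ along the $j$-th arc. For $F\in\cF_n$, its term of degree $n$ is the restriction of $F$ to the ray $\phi=\phi_j(0)$.

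Let $\cS$ be the space of pairs $f=(f^+,f^-)$ of series $f^\pm=\sum_{n\geq0}f_n^\pm$, with constant $f_0^\pm$, such that
\begin{gather}
\partial\db f^+=\zb\db f^++(w-q)f^+,\label{ep}\\
\partial\db f^-=\zb\db f^--qf^-,\qquad\db^{q+1}f^-=0,\label{em}
\end{gather}
and such that $h:=f^+-f^-$ and $k:=\db h$ satisfy
\begin{equation}\label{tr}
h|_1=k|_1=0,\qquad h|_0=(M-1)f^-|_0,\qquad k|_0=(M-1)\db f^-|_0 .
\end{equation}

\begin{lemma}\label{l3}
Let $u\in\Ker(A+W-q)$. There is $(f^+,f^-)\in\cS$ such that $f^\pm$ is the asymptotic series of $f=e^{|z|^2/2}u$ as $r\to0$ in $\Omega_\pm$.
\end{lemma}

\begin{proof}
Let $s\in\frac12+\N$. We say that a function $F$ has an $s$-expansion if there are $F_n^\pm\in\cF_n$ such that $F=\sum_{0\le n<s}F_n^\pm+O(r^s)$ in $\Omega_\pm$. The terms are unique, because each of $\Omega_\pm$ contains a sector. We first prove the following claim.

{\em If $F$ is continuous near $0$, and the distribution $\db F$ is a bounded function with an $s$-expansion, then $F$ has an $(s+1)$-expansion, with $F_0^\pm=F(0)$ and $\db F_{n}^\pm=(\db F)_{n-1}^\pm$ for $1\le n<s+1$.}

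Choose $p_n^\pm\in\cF_n$, $1\le n<s+1$, with $\db p_n^\pm=(\db F)_{n-1}^\pm$. Put $p^\pm=\sum p_n^\pm$, and consider the jumps
$$
J_0(r)=(Mp^--p^+)(r,\phi_0(r)),\qquad J_1(r)=(p^--p^+)(r,\phi_1(r)).
$$
They have differentiable expansions with terms in $r^n\C[\log r]$, $n\geq1$. We remove the terms with $n<s+1$ successively. Adding $z^nP(\log z)$ to $p_n^-$, with a suitable polynomial $P$, removes the $n$-th term of $J_1$. Adding $z^nP(\log z)$ to both $p_n^\pm$ leaves $J_1$ unchanged, and changes the $n$-th term of $J_0$ by $r^n(P(\log r+2\pi i)-P(\log r))$. This is an arbitrary element of $r^n\C[\log r]$. Thus we may assume that $J_j=O(r^{s+1})$ and $J_j'=O(r^s)$.

Let $\chi(\phi)$ be smooth, equal to $1$ near $0$ and to $0$ near $\theta$. Define $p=p^-$ on $\Omega_-$, and $p=p^++\chi J_0+(1-\chi)J_1$ on $\Omega_+$. Then $p$ is continuous in a small disk $B$ centered at $0$, and $e:=\db(F-p)=O(r^s)$. With the integer $m=s+3/2$, the function
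$$
E(z)=\frac{z^m}{\pi}\int_B\frac{e(\xi)}{\xi^m(z-\xi)}\,d^2\xi
$$
satisfies $\db E=e$. Moreover $E=O(r^{s+1})$, since $\int_\C|\xi|^{-3/2}|z-\xi|^{-1}d^2\xi=Cr^{-1/2}$. Taylor's formula for the holomorphic function $F-p-E$ proves the claim. By conjugation, the claim also holds for $\partial$.

By elliptic regularity, $f\in W^{2,p}_{\rm loc}$ for all $p<\infty$. So $f$ and $g:=\db f$ are H\"older continuous with exponent $\frac12$, and have $\frac12$-expansions. Applying the claim repeatedly to
$$
\db f=g,\qquad\partial g=\zb g+(W-q)f,
$$
we get expansions of all orders, which satisfy \eqref{ep} and the first equation in \eqref{em}. The continuity of $f$ and $g$ across the arcs gives \eqref{tr}.

Finally, let $\varphi$ be a test function on the sector $\theta<\phi<2\pi$. For small $t>0$, \eqref{feq} gives
$$
0=\int f(tz)\,\db^{q+1}\varphi(z)\,d^2z=\sum_{n<s}t^nP_n(\log t)+O(t^s),
$$
where $P_n$ are polynomials with $P_n(0)=\int f_n^-\,\db^{q+1}\varphi$. All $P_n$ must vanish, whence $\db^{q+1}f_n^-=0$.
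\end{proof}

\begin{lemma}\label{l4}
$\cS=\{0\}$.
\end{lemma}

\begin{proof}
Suppose that $0\neq f\in\cS$. Let $N$ be the order of $f$, i.e.\ the smaller of the orders of $f^\pm$. Subtracting \eqref{em} from \eqref{ep}, we get
\begin{equation}\label{ek}
\partial k=\zb k+(w-q)h+wf^- .
\end{equation}

{\em Step 1: the leading terms.} If a series $F$ satisfies $\partial\db F=\ord_{n-2}$, $F|_j=\ord_n$ and $(\db F)|_j=\ord_{n-1}$ for one $j$, then $F=\ord_n$. Indeed, suppose that its lowest term $F_m$ has $m<n$. Then $\db F_m\in\zb^{m-1}\C[\log\zb]$ vanishes on a ray, and so is zero. Next, $F_m\in z^m\C[\log z]$ vanishes on a ray, and so is zero too.

We have $\partial\db f^\pm=\ord_N$. Applying this observation to $h$ with $j=1$, and then to $(M-1)f^-$ with $j=0$, we find that
$$
h=\ord_{N+2},\qquad(M-1)f^-=\ord_{N+2}.
$$
Hence, for $n=N,N+1$, the term $f_n^+=f_n^-$ is harmonic and $M$-invariant, and so is a harmonic polynomial. By \eqref{ek},
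\begin{equation}\label{lead}
\partial\db h_{N+2}=w_0f_N^-\neq0 .
\end{equation}

{\em Step 2: raising the order.} Let
$$
\delta:=\frac{\partial}{\partial(\log z)}+\frac{\partial}{\partial(\log\zb)} .
$$
This operator commutes with $\partial$, $\db$, $M$, and with multiplication by power series. On traces it acts as $\partial/\partial(\log\zeta)$. Therefore $\delta\cS\subset\cS$. Let $N'\le\infty$ be the order of $\delta f$. By Step 1, $N'\geq N+2$ and $\delta h=\ord_{N'+2}$.

If $F\in\cF_n$, $n\geq1$, $\delta F=0$, and $\partial\db F$ is a polynomial, then $F$ is a polynomial, by the description of the kernel of $\partial\db$. By induction on $n$, equations \eqref{ep} and \eqref{em} now show that
\begin{equation}\label{pol}
f_n^\pm\mbox{ is a polynomial for }n<N',\quad h_n\mbox{ is a polynomial for }n<N'+2 .
\end{equation}

We claim that $N'<\infty$. Otherwise $Mf^-=f^-$ and $h\in\C[[z,\zb]]$. By \eqref{tr}, $h$ and $\db h$ vanish for $z=T_j(\zb)$, $j=0,1$. Differentiating $h(T_j(\zeta),\zeta)=0$, we see that $\partial h$ vanishes there as well. Thus $h$ is divisible by the squares of the two distinct primes $z-T_j(\zb)$ of the factorial ring $\C[[z,\zb]]$. Taking lowest terms, we get $h_{N+2}=P^2Q$. Here $P$ is the product of two nonzero real linear forms, and $Q\neq0$ is a homogeneous polynomial of degree $N-2$. On the unit circle, $Q$ contains only frequencies of modulus at most $N-2$. By \eqref{lead}, $h_{N+2}$ contains only the frequencies $\pm N$ and $\pm(N+2)$. Hence
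$$
0=\int_{|z|=1}h_{N+2}\overline Q=\int_{|z|=1}P^2|Q|^2 ,
$$
a contradiction. (This is the orthogonality argument of Brelot and Choquet \cite{bc}.)

So $\delta$ is injective on $\cS$ and raises the order. Replacing $f$ by $\delta^if$ with large $i$, we assume from now on that $N>q$.

{\em Step 3: the exterior series.} Since $\db^{q+1}f^-=0$, we have $f^-=\sum_{j=0}^q\zb^j\Psi_j$, where $\Psi_j$ has terms in $z^n\C[\log z]$, $n\geq N-j\geq1$. The first equation in \eqref{em} reads $(j+1)\partial\Psi_{j+1}=(j-q)\Psi_j$. Let $I$ be the inverse of $\partial:z^{n+1}\C[\log z]\to z^n\C[\log z]$, $n\geq0$. It commutes with $M$ and $\delta$. With $\Phi:=\Psi_0$ we obtain
\begin{equation}\label{ext}
f^-=\sum_{j=0}^q\binom qj(-\zb)^jI^j\Phi=\Phi-q\zb I\Phi+\ord_{N+4}.
\end{equation}
By Step 1 we can normalize $f$ so that $\Phi=z^N+\mu z^{N+1}+\ord_{N+2}$, $\mu\in\C$. Step 1 applied to $\delta f$ gives $\delta\Phi=cz^{N'}+\ord_{N'+1}$ with $c\neq0$. Thus $\Phi$ contains no logarithm in degrees below $N'$, and $\Phi_{N'}=z^{N'}(c\log z+d)$, $d\in\C$. In particular, $(M-1)\Phi=2\pi icz^{N'}+\ord_{N'+1}$.

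Write $[F]:=F|_1-F|_0$. From \eqref{tr} and \eqref{ext} we get
\begin{equation}\label{jump}
[h]=-2\pi ic\,\zeta^{N'}+\ord_{N'+1},\qquad [k]=\frac{2\pi iqc}{N'+1}\,\zeta^{N'+1}+\ord_{N'+2}.
\end{equation}
Also, by \eqref{lead}, $\partial k_{N+1}=w_0z^N$.

{\em Step 4: the case $\theta=\pi$.} Here $T_1-T_0=\kappa\zeta^m+\ord_{m+1}$ with $\kappa\neq0$, $m\geq2$. For a homogeneous polynomial $F(z,\zb)$ of degree $n$,
$$
[F]=\kappa\zeta^m(\partial F)(\zeta,\zeta)+\ord_{n+m},
$$
which has order at least $n+m-1$. By \eqref{pol}, $[h]=\ord_{N+m+1}+\ord_{N'+2}$. Comparing with \eqref{jump}, we find $N'\geq N+m+1$. Since $k_n$ is a polynomial for $n\le N'$, it follows that $[k]=\kappa w_0\zeta^{N+m}+\ord_{N+m+1}$. This contradicts \eqref{jump}.

{\em Step 5: reduction to right angles.} Let $\theta\neq\pi$, i.e.\ $\omega\neq1$. By \eqref{tr} and \eqref{jump}, $k_{N+1}$ vanishes on both rays $\phi=0$ and $\phi=\theta$. These two conditions give, respectively,
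\begin{equation}\label{k1}
k_{N+1}=\frac{w_0}{N+1}\big(z^{N+1}-\zb^{N+1}\big),\qquad\omega^{N+1}=1 .
\end{equation}
Since $\db h_{N+2}=k_{N+1}$, and $h_{N+2}$ vanishes on the ray $\phi=\theta$, where $\zb=\bar\omega z$, we have
\begin{equation}\label{h2}
h_{N+2}=\frac{w_0}{N+1}\Big(z^{N+1}\zb-\frac{\zb^{N+2}}{N+2}\Big)-\frac{w_0\bar\omega}{N+2}\,z^{N+2}.
\end{equation}
On the ray $\phi=0$ this equals $w_0(1-\bar\omega)\zeta^{N+2}/(N+2)\neq0$. By \eqref{jump},
$$
N'=N+2,\qquad 2\pi ic=\frac{w_0(1-\bar\omega)}{N+2}.
$$
Applying \eqref{k1} to $\delta f$, we get $\omega^{N+3}=1$. Hence $\omega=-1$, $N$ is odd, and $c=w_0/(\pi i(N+2))$. Moreover, $\delta^if$ has order $N+2i$ for every $i$. Therefore, what follows holds for infinitely many odd $N$.

{\em Step 6: right angles.} For a series $F$, put $\Lambda F:=[G]$, where $\partial G=F$. This is well defined, because a series annihilated by $\partial$ involves only $\zb$ and $\log\zb$, and so has equal traces. Clearly $\Lambda\ord_n=\ord_{n+1}$. By \eqref{ek} and \eqref{ext},
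$$
[k]=\Lambda F'+\Lambda F''+\ord_{N+4},
$$
where $F'=w\,(z^N+\mu z^{N+1})$ and
$$
F''=\zb k_{N+1}+(w_0-q)h_{N+2}+w_0z^{N+2}(c\log z+d)-\frac{qw_0}{N+1}z^{N+1}\zb .
$$
We compute modulo $\ord_{N+4}$. Since $N$ is odd, $\omega=-1$, and $\ell_1(0)=2i\theta$,
\begin{align*}
\Lambda z^{N+2}&\equiv0,&\Lambda(z^{N+1}\zb)&\equiv-\frac{2\zeta^{N+3}}{N+2},\\
\Lambda\zb^{N+2}&\equiv-2\zeta^{N+3},&\Lambda(z^{N+2}\log z)&\equiv\frac{2i\theta\,\zeta^{N+3}}{N+3}.
\end{align*}
By \eqref{k1} and \eqref{h2}, $\Lambda(\zb k_{N+1})\equiv2w_0\zeta^{N+3}/(N+2)$ and $\Lambda h_{N+2}\equiv0$. Thus
\begin{equation}\label{F2}
\Lambda F''\equiv\frac{\zeta^{N+3}}{N+2}\Big(2w_0+\frac{2\theta w_0^2}{\pi(N+3)}+\frac{2qw_0}{N+1}\Big).
\end{equation}

Next, write $T_j=(-1)^j\zeta(1+s_j\zeta+\ord_2)$. From $\Lambda(z^{m-1}\zb^l)=\zeta^l(T_1^m-T_0^m)/m$ and the binomial formula,
\begin{align*}
\Lambda z^N&\equiv(s_1-s_0)\zeta^{N+2}+L(N)\zeta^{N+3},\\
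\Lambda z^{N+1}&\equiv-\frac2{N+2}\zeta^{N+2}-(s_0+s_1)\zeta^{N+3},
\end{align*}
where $L$ is an affine function depending only on $T_0$ and $T_1$. The coefficient of $\zeta^{N+2}$ in $[k]$ is therefore
$$
w_0(s_1-s_0)-\frac{2(w_{10}+\mu w_0)}{N+2}.
$$
It vanishes by \eqref{jump}, so $\mu$ is an affine function of $N$, depending only on $w$, $T_0$ and $T_1$. The coefficient of $\zeta^{N+3}$ in $\Lambda F'$ is
$$
w_0L(N)-(s_0+s_1)(w_{10}+\mu w_0)+w_{01}(s_1-s_0)-\frac{2(w_{11}+\mu w_{01})}{N+2}=\frac{P(N)}{N+2},
$$
where $P$ is a polynomial depending only on $w$, $T_0$ and $T_1$. Adding \eqref{F2}, and comparing with the coefficient of $\zeta^{N+3}$ in \eqref{jump}, we arrive at
$$
P(N)+2w_0+\frac{2\theta w_0^2}{\pi(N+3)}+\frac{2qw_0}{N+1}=\frac{2qw_0}{N+3}.
$$
This holds for infinitely many $N$, so it is an identity of rational functions. The residue at $N=-1$ gives $qw_0=0$. The residue at $N=-3$ then gives $w_0=0$, a contradiction.
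\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemmas \ref{l3} and \ref{l4}, every $u\in\Ker(A+W-q)$ vanishes to infinite order at the corner. By strong unique continuation, $u=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $\|\cdot\|_{S_p}$ be the Schatten norms. For bounded $W\geq0$ and $q\in\Z$, set $K_q:=W^{1/2}R_qW^{1/2}$. The next lemma derives a Schatten bound from a dispersive estimate, as is done for Strichartz inequalities in \cite{flls}.

\begin{lemma}\label{l5}
If $0\le W\in L^\infty(\C)\cap L^2(\C)$, then $\sum_{q\in\Z}\|K_q\|_{S_4}^4\le C\|W\|_{L^2}^4$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
By the spectral theorem,
$$
K_q=\frac1{2\pi}\int_0^{2\pi}e^{iqt}X(t)\,dt,\qquad X(t):=i(\pi-t)W^{1/2}e^{-itA}W^{1/2}.
$$
By Mehler's formula (see \cite{ahs}), the integral kernel of $e^{-itA}$ has constant modulus $(2\pi\sin(t/2))^{-1}$ for $0<t<2\pi$. We apply the inequality $\|Y^{1/2}ZY^{1/2}\|_{S_2}\le\|YZ\|_{S_2}$, valid for bounded $Y,Z\geq0$, with $Y=W$ and $Z=e^{-itA}We^{itA}$. This gives
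$$
\|X(t)\|_{S_4}^2\le\pi^2\|We^{-itA}W\|_{S_2}=\frac{\pi\|W\|_{L^2}^2}{2\sin(t/2)} .
$$
So the function $t\mapsto\|X(t)\|_{S_4}$ has $L^{4/3}$ norm at most $C\|W\|_{L^2}$. Let $\tau={\rm Tr}\,(X*X*X*X)$, where $*$ is convolution on the circle with normalized measure. The inequalities of H\"older and Young yield $\|\tau\|_\infty\le C\|W\|_{L^2}^4$. The Fourier coefficients of $\tau$ are ${\rm Tr}\,K_q^4=\|K_q\|_{S_4}^4\geq0$. Taking the Fej\'er means at $0$, we see that their sum is at most $\|\tau\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) We may assume that $W\geq0$, if we allow couplings of both signs. Let $\lambda\neq0$. By Lemma \ref{l2} with $D=\C$, the map $u\mapsto g=W^{1/2}u$ is injective on $\Ker(A+\lambda W-q)$, and
$$
\langle K_qg,g\rangle=-\lambda^{-1}\|g\|^2 .
$$
For fixed $q$, the images corresponding to different $\lambda$ are orthogonal, since the eigenvalue equations give $(\lambda-\lambda')\langle Wu,u'\rangle=0$. For any orthonormal family $(g_i)$ we have $\sum_i|\langle Kg_i,g_i\rangle|^4\le\|K\|_{S_4}^4$. Hence
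$$
\sum_{\lambda\neq0}\lambda^{-4}d_q(\lambda V)\le\|K_q\|_{S_4}^4 .
$$
Now \eqref{sum} follows from Lemma \ref{l5} and $\|W\|_{L^2}^2=\|V\|_{L^2}^2/(8b)$.

If instead $W$ tends to zero, then, since $\|R_q\|\le1$, there is a disk $B$ such that $\|K_q-\one_BK_q\one_B\|\le1/2$ for all $q$. The same argument gives $d_q(\pm V)\le16\|\one_BK_q\one_B\|_{S_4}^4$. These numbers are summable by Lemma \ref{l5} applied to $\one_BW$.

(ii) For $n\geq1$, let $X_n$ be the set of $V\in X$ for which there exist $q\le n$, $\lambda$ with $1/n\le|\lambda|\le n$, and $u\in\Ker(H_0+\lambda V-2bq)$ with
$$
\|u\|\le1,\qquad\|u\|_{L^2(\{|z|<n\})}\geq1/2 .
$$
The set in the theorem is $X\setminus\bigcup_nX_n$. Each $X_n$ is closed. Indeed, along a convergent sequence in $X_n$ the functions $u$ are bounded in the domain of $H_0$. So a subsequence converges weakly in this domain and strongly in $L^2_{\rm loc}$, and the conditions pass to the limit.

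Let $V_0\in X$ have compact support. Let $0\le V_1\in C_0^\infty$, $V_1\not\equiv0$, be supported in an open disk $D$ far away from ${\rm supp}\,V_0$. By Theorem \ref{th1}, $V_0+tV_1\notin X_n$ for small $t>0$. Since such $V_0$ are dense in $X$, the set $X_n$ has empty interior. Baire's theorem concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{th4}}

For $m\in\N$, let $A^{(m)}$ be the restriction of $A$ to the functions of the form $e^{im\phi}v(r)$, considered as an operator in $L^2(\R_+;r\,dr)$. It has compact resolvent and simple eigenvalues $j\in\N$. The normalized eigenfunctions $\varphi_{j,m}$ are proportional to $r^mL_j^{(m)}(r^2)e^{-r^2/2}$, where $L_j^{(m)}$ are the Laguerre polynomials (see e.g.\ \cite[Section 3]{kr}). For bounded radial $W$, let $E_0(W;m)\le E_1(W;m)\le\cdots$ be the eigenvalues of $A^{(m)}+W$. They are eigenvalues of $A+W$, and different $m$ give orthogonal eigenfunctions.

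(i) Let $\sigma=-1$ in the first assertion and $\sigma=1$ in the second. Choose a list $q_0,\ldots,q_{n-1}$ in which each $q$ occurs $n_q$ times; we may assume $n\geq1$. Put $j_m=q_m-\sigma\geq0$. The function $\varphi_{j_m,m}^2$ vanishes at $0$ to the exact order $2m$, so these $n$ functions are linearly independent. Hence there are real $\eta_0,\ldots,\eta_{n-1}\in C_0^\infty(\R_+)$ with
$$
\int_0^\infty\eta_i\,\varphi_{j_m,m}^2\,r\,dr=\delta_{im}.
$$
Let $\chi\in C_0^\infty(\R;[0,1])$ be equal to $1$ near $0$. For $t\in\R^n$ and $0<R\le\infty$, set
$$
W_{R,t}(r)=\chi(r/R)+\sum_it_i\eta_i(r),\qquad F_R(t)=\big(\sigma(E_{j_m}(\sigma W_{R,t};m)-q_m)\big)_{m=0}^{n-1}.
$$
The maps $F_R$ are continuous. For $R=\infty$ the first term of $W_{R,t}$ is the constant $1$, and first order perturbation theory gives $F_\infty(t)=t+O(|t|^2)$. Fix $\rho>0$ so small that, for $|t|\le\rho$,
$$
|F_\infty(t)-t|\le\rho/2,\qquad\Big\|\sum_it_i\eta_i\Big\|_\infty\le\min\{1,\varepsilon/(2b)\}.
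$$

By compactness of the resolvent, $\|(1-\chi(\cdot/R))(A^{(m)}+1)^{-1}\|\to0$ as $R\to\infty$. The resolvent identity and the min-max principle then show that $F_R\to F_\infty$ uniformly on the ball $|t|\le\rho$. For large $R$, the map $t\mapsto t-F_R(t)$ sends this ball into itself. By Brouwer's theorem, $F_R(t)=0$ for some $t$ in the ball. This means that $q_m$ is an eigenvalue of $A^{(m)}+\sigma W_{R,t}$ for each $m$. For large $R$ we also have $\chi(r/R)=1$ on the supports of the $\eta_i$, so that $0\le W_{R,t}\le1+\varepsilon/(2b)$. The corresponding $V$ has the required properties.

(ii) By a magnetic translation, we may center the disk at $0$. The function $\lambda\mapsto E_{q+1}(\lambda\one_\Omega;0)$ is continuous, and equals $q+1$ at $\lambda=0$. It tends to $-\infty$ as $\lambda\to-\infty$, by the min-max principle applied to $q+2$ linearly independent radial test functions supported in $\Omega$. Therefore it takes the value $q$ at some $\lambda<0$. \hfill$\Box$

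\begin{thebibliography}{99}

\bibitem{ahs} J. Avron, I. Herbst, B. Simon, {\em Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. {\bf 45} (1978), 847--883.

\bibitem{bhlr} J. Behrndt, M. Holzmann, V. Lotoreichik, G. Raikov, {\em The fate of Landau levels under $\delta$-interactions}, J. Spectr. Theory {\bf 12} (2022), 1203--1234.

\bibitem{bps} E. Bl\aa sten, L. P\"aiv\"arinta, J. Sylvester, {\em Corners always scatter}, Comm. Math. Phys. {\bf 331} (2014), 725--753.

\bibitem{bc} M. Brelot, G. Choquet, {\em Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem{d} L. I. Danilov, {\em On eigenvalues of the Landau Hamiltonian with a periodic electric potential}, arXiv:2601.07495.

\bibitem{eh} J. Elschner, G. Hu, {\em Acoustic scattering from corners, edges and circular cones}, arXiv:1603.05186.

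\bibitem{flls} R. L. Frank, M. Lewin, E. H. Lieb, R. Seiringer, {\em Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. {\bf 16} (2014), 1507--1526.

\bibitem{h} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{k} F. Klopp, {\em Absolute continuity of the spectrum of a Landau Hamiltonian perturbed by a generic periodic potential}, Math. Ann. {\bf 347} (2010), 675--687.

\bibitem{kr} F. Klopp, G. Raikov, {\em The fate of the Landau levels under perturbations of constant sign}, Int. Math. Res. Not. (2009), 4726--4734; arXiv:0901.1957.

\bibitem{ko} V. A. Kondrat'ev, {\em Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. {\bf 16} (1967), 209--292.

\bibitem{lhy} L. Li, G. Hu, J. Yang, {\em Piecewise-analytic interfaces with weakly singular points of arbitrary order always scatter}, arXiv:2010.00748.

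\bibitem{pr} A. Pushnitski, G. Rozenblum, {\em On the spectrum of Bargmann-Toeplitz operators with symbols of a variable sign}, arXiv:0912.4486.

\bibitem{rw} G. Raikov, S. Warzel, {\em Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials}, Rev. Math. Phys. {\bf 14} (2002), 1051--1072.

\end{thebibliography}

\end{document}
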